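\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\rmd}{\mathrm d}
\newcommand{\rmi}{\mathrm i}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Positive first Chern degree]
{Positive first Chern degree without uniruledness in dimension six and above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a product of three hyperbolic surfaces carries a symplectic form
with $c_1\cdot[\omega]^2>0$. This settles the remaining dimensions, six and
eight, of a question of Boucksom--Demailly--P\u{a}un--Peternell.
By means of a covering fibre sum we obtain counterexamples with any finitely
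presented fundamental group in every even dimension at least six.
\end{abstract}

\maketitle

\section{Introduction}

Rational curves on a projective manifold are detected by the first Chern class.
By Miyaoka--Mori \cite{mm86}, if $c_1\cdot H^{n-1}>0$ for an ample class $H$ on
an $n$-dimensional projective manifold, then a rational curve passes through
every point. By the work of Ou \cite{ou25} the same is true for K\"ahler classes
on compact K\"ahler manifolds. The hypothesis makes sense for any closed
connected symplectic manifold $(M,\omega)$ of dimension $2n$, where it says that
the {\bf first Chern degree}
\[
\deg(M,\omega)=\big\langle c_1(M,\omega)\cup[\omega]^{n-1},[M]\big\rangle
\]
is positive.

Boucksom--Demailly--P\u{a}un--Peternell \cite[Question 5.3]{bdpp} asked whether
$\deg(M,\omega)>0$ forces $M$ to be covered by $J$-holomorphic spheres, for a
compatible almost complex structure $J$. For $n=1$ this is clear. For $n=2$ it
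is a consequence of Taubes--Seiberg--Witten theory: by Liu \cite{liu96} and
Ohta--Ono \cite{oo96} the manifold is a blow-up of a rational or ruled surface,
and these are covered by holomorphic spheres, see \cite[Chapter 7]{wen18}.
Recently Wu \cite{wu26} gave a negative answer for $n\geq5$. Wu's manifolds are
aspherical and fibre over a surface, and their first Chern class is the pull
back of the canonical class of the base. To our knowledge the cases $n=3$ and
$n=4$ have remained open. The first theorem decides them.

\begin{thm}
\label{thm:one}
Let $n\geq3$. Every product $M$ of $n$ closed oriented surfaces of genus at
least two carries a symplectic form $\omega$ with $\deg(M,\omega)>0$. The form
$\omega$ is connected to a product of area forms by a path of symplectic forms.
\end{thm}

As $\pi_2M=0$, every sphere that is holomorphic for an $\omega$-tame almost
complex structure is constant. So the question of \cite{bdpp} has a positive
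answer precisely for $n\leq2$. In all higher dimensions it fails even in the
symplectic deformation class of a projective manifold with ample canonical
bundle.

Both in Theorem \ref{thm:one} and in \cite{wu26} holomorphic spheres are
excluded by asphericity. One might therefore hope for a positive answer under a
restriction on the fundamental group, for instance for simply connected
manifolds. The second theorem shows that no such restriction helps.

\begin{thm}
\label{thm:two}
For every $n\geq3$ and every finitely presented group $G$ there exist a closed
connected symplectic manifold $(Y,\omega)$ of dimension $2n$ and a compatible
almost complex structure $J$ such that $\pi_1Y\cong G$, $\deg(Y,\omega)>0$, and
the union of all non-constant $J$-holomorphic spheres has measure zero.
\end{thm}

In particular, $Y$ is not uniruled in the sense of Gromov--Witten theory either.

The constructions resemble a scheme of Wiegand--Zehmisch \cite{wz18} in odd
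dimensions, and the second borrows the idea of summing where the structure is
standard. These authors start with a magnetic form on a negatively curved manifold and
cut off a primitive, so that the resulting virtually contact structure is
standard over an open set. There they take a connected sum, simultaneously on
all sheets of a covering. In Section \ref{sec:mag} we cut off a primitive of a
magnetic term on the tangent bundle of a hyperbolic surface. This allows us to
implant the magnetic term along the graph of an isometry. In Section
\ref{sec:sum} we make the resulting form standard over a disc and take a fibre
sum there, on both sheets of a branched double covering.

Several ingredients come from elsewhere. The cut-off in Section \ref{sec:mag} is
an explicit case of the inflation of Lalonde--McDuff \cite{lm96}, written in the
coframe that McDuff used in \cite{mcd91a}. Symplectic forms adapted to a
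fibration go back to Thurston \cite{thu76}, and we use the symplectic sum in the
form given by Gompf \cite{gom95}. We need three automorphisms of a curve of
genus two whose graphs are disjoint. Such a configuration was used by
Catanese--Rollenske \cite{cr09} to construct Kodaira fibrations of large slope.
We use it with the orientation of one factor reversed.

\section{A construction via magnetic terms\label{sec:mag}}

\subsection{Definitions\label{subsec:def}}

Let $B$ and $C$ be closed connected Riemann surfaces, and give $E=B\times C$ the
product orientation. A closed $2$-form $\Omega$ on $E$ is called {\bf fibred} if
it restricts to a positive area form on each fibre $\{*\}\times C$. The
$\Omega$-orthogonal complement of the fibres is then a plane field $H_\Omega$
that projects isomorphically to $TB$. We call a fibred form {\bf positive} if
$\Omega^2>0$ and {\bf semipositive} if $\Omega^2\geq0$. Equivalently, $\Omega$
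is positive, resp.\ non-negative, on $H_\Omega\cong TB$.

Let $J_\Omega$ be the almost complex structure on $E$ given by the complex
structure of $B$ on $H_\Omega$ and by that of $C$ on the fibres. If $\Omega$ is
positive, then it is symplectic and $J_\Omega$ is compatible with it.

The {\bf fibre square} of $E$ is $X=B\times C\times C$. It comes with the two
projections $p_i\colon X\to E$, $p_i(z,x_1,x_2)=(z,x_i)$.

\begin{lem}
\label{lem:square}
Let $\Omega'$ be positive and $\Omega''$ semipositive. Then
$\omega=p_1^*\Omega'+p_2^*\Omega''$ is a symplectic form on $X$ that induces the
product orientation, and $c_1(X,\omega)$ is the sum of the Euler classes of the
three factors. There is a compatible almost complex structure $J$ such that
$p_1\colon(X,J)\to(E,J_{\Omega'})$ is holomorphic.
\end{lem}

\begin{proof}
Let $V_1,V_2\subset TX$ be the tangent planes of the two factors $C$. Let $H$
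consist of the vectors that are mapped into $H_{\Omega'}$ by $Tp_1$ and into
$H_{\Omega''}$ by $Tp_2$. Then $H$ projects isomorphically to $TB$, and the
splitting $TX=H\oplus V_1\oplus V_2$ is $\omega$-orthogonal. The form $\omega$
is positive on $V_1$ and $V_2$. On $H$ it is the sum of a positive and a
non-negative form. Define $J$ by the complex structures of $B$, $C$ and $C$ on
the three summands. All claims follow.
\end{proof}

We will use two elementary properties of the first Chern degree. Passing to a
$d$-fold covering multiplies it by $d$. Secondly, for closed symplectic
manifolds of dimensions $2m$ and $2m'$ we have
\begin{equation}
\label{eq:product}
\deg(M\times M',\omega+\lambda\omega')=
\binom{m+m'-1}{m'}\lambda^{m'}\deg(M,\omega)\int_{M'}(\omega')^{m'}
+O\big(\lambda^{m'-1}\big)
\end{equation}
as $\lambda\to\infty$. So the product has positive degree for large $\lambda$ if
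$(M,\omega)$ does.

\subsection{Three disjoint graphs}

From now on $C$ is the Bolza curve
\[
C=\big\{(v,y)\in(\C^2\setminus0)\times\C\;\big|\;y^2=Q(v)\big\}\big/\C^*,
\qquad Q(v)=v_1v_2(v_1^4-v_2^4),
\]
where $\zeta\in\C^*$ acts by $(v,y)\mapsto(\zeta v,\zeta^3y)$. The sextic $Q$
has simple zeros, so $C$ has genus two. The hyperelliptic involution
$\iota[v,y]=[v,-y]$ has six fixed points.

\begin{lem}[cf.\ \cite{cr09}]
There are automorphisms $\phi_1,\phi_2,\phi_3$ of $C$ that commute with $\iota$
and have pairwise disjoint graphs.
\end{lem}

\begin{proof}
A matrix $A\in\mathrm{SL}_2(\C)$ with $Q\circ A=Q$ acts on $C$ by
$[v,y]\mapsto[Av,y]$, and this action commutes with $\iota$. We claim that it has
no fixed point if $A$ has trace $1$. At a fixed point we would have $Av=\zeta v$
and $y=\zeta^3y$, where $\zeta=\mathrm e^{\pm\pi\rmi/3}$. Hence $y=0$ and
$Q(v)=0$. Let $v'$ be an eigenvector for $\zeta^{-1}$. We have $\rmd Q_v\neq0$
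and $\rmd Q_v(v)=6Q(v)=0$, so that $\rmd Q_v(v')\neq0$. Invariance of $Q$ gives
\[
\rmd Q_v(v')=\rmd Q_{\zeta v}(\zeta^{-1}v')=\zeta^4\,\rmd Q_v(v'),
\]
which contradicts $\zeta^4\neq1$.

Now consider the special unitary matrices
\[
A_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
A_2=\frac{1+\rmi}{2}\begin{pmatrix}1&1\\ \rmi&-\rmi\end{pmatrix},\qquad
A_3=\frac{1+\rmi}{2}\begin{pmatrix}1&-\rmi\\-1&-\rmi\end{pmatrix}.
\]
They preserve $Q$, as one sees from $(x+y)^4-(x-y)^4=8xy(x^2+y^2)$ and
$\big(\frac{1+\rmi}2\big)^6=-\frac{\rmi}8$. The matrices $A_2$, $A_3$ and
$A_2^{-1}A_3$ all have trace $1$. Let $\phi_j$ be the automorphism induced by
$A_j$.
\end{proof}

Let $\sigma$ be the area form of the hyperbolic metric on $C$, so that
$\int_C\sigma=4\pi$. The maps $\phi_j$ and $\iota$ are orientation preserving
isometries. As the base $B$ we take $C$ with the {\em conjugate} complex
structure. On $E=B\times C$ we write $\sigma_B$ for the pull back of $-\sigma$
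from the first factor and $\sigma_C$ for the pull back of $\sigma$ from the
second. Thus $E$ is oriented by $\sigma_B\wedge\sigma_C$. Let
$\Gamma_j\subset E$ be the graph of $\phi_j$, oriented by its projection to $B$.

\subsection{Cutting off a primitive}

Choose $\delta\in(0,1)$ smaller than the injectivity radius of $C$ and smaller
than the distance between any two fixed points of $\iota$. We also take $\delta$
so small that the tubes
\[
U_j=\big\{(z,x)\in E\;\big|\;\dist(\phi_j(z),x)<\delta\big\}
\]
are pairwise disjoint. We identify $U_j$ with the open $\delta$-disc bundle in
$TC$ by sending $rv\in T_zC$, where $|v|=1$, to
$\big(z,\phi_j(\exp_z rv)\big)$.

On the unit tangent bundle $\tau\colon STC\to C$ consider the $1$-forms
\[
\alpha_v=\langle v,T\tau(\,\cdot\,)\rangle,\qquad
\beta_v=\langle\rmi v,T\tau(\,\cdot\,)\rangle
\]
and the Levi-Civita connection form $\psi$, which restricts to the angular form
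on each fibre. In curvature $-1$ the structure equations are
\[
\rmd\alpha=\psi\wedge\beta,\qquad
\rmd\beta=\alpha\wedge\psi,\qquad
\rmd\psi=\alpha\wedge\beta=\tau^*\sigma.
\]
On $U_j\setminus\Gamma_j=(0,\delta)\times STC$ these equations and the formula
for Jacobi fields give
\begin{align*}
\sigma_B&=-\alpha\wedge\beta=-\rmd\psi,\\
\sigma_C&=(\rmd r+\alpha)\wedge(\cosh r\,\beta+\sinh r\,\psi)
=\rmd(\sinh r\,\beta+\cosh r\,\psi).
\end{align*}

In particular, the magnetic term $\sigma_B$ has the primitive $-\psi$ away from
the zero section. Let $\chi\colon[0,\delta]\to[0,1]$ be a smooth non-increasing
function that equals $1$ near $0$ and vanishes near $\delta$, and set
\[
\eta_j=-\rmd\big(\chi(r)\psi\big)=-\chi'(r)\,\rmd r\wedge\psi+\chi(r)\,\sigma_B.
\]
This form equals $\sigma_B$ for small $r$ and vanishes for $r$ near $\delta$. It
therefore extends to a closed $2$-form on $E$ with support in $U_j$. Define
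\[
\Omega_t=\sigma_C+2\sigma_B+t(\eta_1+\eta_2+\eta_3).
\]
On products of copies of $B$ and $C$ we let $\iota$ act on all factors at once.

\begin{prop}
\label{prop:omega}
For all $t\geq0$ the form $\Omega_t$ is fibred, positive and $\iota$-invariant.
Near each fixed point of $\iota$ it equals $\sigma_C+c\,\sigma_B$ for a constant
$c>0$.
\end{prop}

\begin{proof}
Near the graphs we have $\Omega_t=\sigma_C+(2+t)\sigma_B$, and near the
complement of the tubes we have $\Omega_t=\sigma_C+2\sigma_B$. Both forms are
fibred and positive. Each $\phi_j$ permutes the fixed points of $\iota$ on $C$.
By the choice of $\delta$, a fixed point of $\iota$ on $E$ therefore lies on a
graph or outside the tubes. Invariance holds because $\iota$ acts on $U_j$ as
the differential of an orientation preserving isometry, and so preserves $r$ and
$\psi$.

On $U_j\setminus\Gamma_j$ we have
\[
\Omega_t=\rmd(f\beta+g\psi)
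=\rmd r\wedge(f'\beta+g'\psi)+\alpha\wedge(f\psi+g\beta)
\]
with $f=\sinh r$ and $g=\cosh r-2-t\chi(r)$. The restriction to a fibre is
$g'\,\rmd r\wedge\psi$, and
\[
\Omega_t^2=2(ff'-gg')\,\rmd r\wedge\psi\wedge\sigma_B.
\]
For $0<r<\delta$ we have $ff'>0$ and $g'=\sinh r-t\chi'>0$. Moreover
$g<\cosh1-2<0$. Hence both expressions are positive.
\end{proof}

\subsection{The first Chern degree}

By Lemma \ref{lem:square} the forms
\[
\omega_t=p_1^*\Omega_t+p_2^*\Omega_t,\qquad t\geq0,
\]
on $X=B\times C\times C$ are symplectic. The form $\omega_0$ is a product of
area forms.

\begin{prop}
\label{prop:degree}
We have $\deg(X,\omega_t)=48\pi^2\,(t^2-12t-12)$.
\end{prop}

\begin{proof}
In $H^2(E;\R)$ put $a=[\sigma_C]/4\pi$, $b=[\sigma_B]/4\pi$ and
$\gamma_j=[\eta_j]/2\pi$. The form $\eta_j$ has integral $2\pi$ over the fibres
of $U_j$, so $\gamma_j$ is Poincar\'e dual to $\Gamma_j$. The restrictions of
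$\eta_j$ and $\sigma_C$ to $\Gamma_j$ are $\sigma_B$ and $-\sigma_B$,
respectively. The intersection numbers on $E$ are therefore
\[
a\cdot b=1,\qquad\gamma_j\cdot b=1,\qquad\gamma_j\cdot a=-1,\qquad
\gamma_j\cdot\gamma_j=2,
\]
and $a\cdot a=b\cdot b=\gamma_i\cdot\gamma_j=0$ for $i\neq j$. For the class
$w=[\Omega_t]/2\pi=2a+4b+t(\gamma_1+\gamma_2+\gamma_3)$ this gives
\[
w\cdot b=2+3t,\qquad w\cdot a=4-3t,\qquad w\cdot w=16+12t+6t^2.
\]

On $X$ write $a_i=p_i^*a$, $w_i=p_i^*w$ and $b=p_1^*b=p_2^*b$. By Lemma
\ref{lem:square} we have $c_1=-2(b+a_1+a_2)$. For $x\in H^4(E)$ and
$y\in H^2(E)$, integration over the fibres of $p_1$ shows that
\[
\int_Xp_1^*x\cup p_2^*y=(y\cdot b)\int_Ex,
\]
and likewise with $p_1$ and $p_2$ exchanged. Since $H^6(E)=0$, we obtain
\[
\int_Xb\,(w_1+w_2)^2=2(w\cdot b)^2,\qquad
\int_Xa_i\,(w_1+w_2)^2=2(w\cdot a)(w\cdot b)+w\cdot w.
\]
Consequently,
\begin{align*}
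\frac{\deg(X,\omega_t)}{4\pi^2}
&=-4\big((w\cdot b)^2+2(w\cdot a)(w\cdot b)+w\cdot w\big)\\
&=-4\big((2+3t)(10-3t)+16+12t+6t^2\big)\\
&=12\,(t^2-12t-12).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

By Proposition \ref{prop:degree} we have $\deg(X,\omega_{13})=48\pi^2>0$. Every
closed oriented surface of genus at least two is an oriented finite covering of
$B$, and also of $C$. So the product of the first three factors of $M$ covers
$X$. The pull back of $\omega_t$, $0\leq t\leq13$, is a path of symplectic forms
from a product form to a form of positive degree. If $n>3$, add a large multiple
of a product of area forms on the remaining factors and apply
\eqref{eq:product}.
\hfill Q.E.D.

\begin{rem}
With $k$ automorphisms of a curve of genus $h\geq2$ whose graphs are disjoint,
the coefficient of $t^2$ in $\deg(X,\omega_t)$ is a positive multiple of
$k-(2h-2)$. A freely acting group has at most $h-1$ elements, so it never
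provides enough graphs.
\end{rem}

\begin{rem}
Li--Ruan \cite{lr09} proposed to read off a Kodaira dimension of minimal
symplectic $6$-manifolds from the signs of the numbers
$K^i\cdot[\omega]^{3-i}$, where $K=-c_1$. On $X$ we have $K^3=48$ and
$K^2\cdot[\omega_t]=192\pi$ for all $t$, whereas $K\cdot[\omega_t]^2$ changes
sign at $t=6+4\sqrt3$. Beyond this value no positive multiple of $K$ is dual to
a symplectic submanifold, although $K$ is ample for the product complex
structure.
\end{rem}

\section{Covering fibre sums\label{sec:sum}}

We turn to Theorem \ref{thm:two}. Fix $n\geq3$ and a finitely presented group
$G$. A fibre sum will bring in the group $G$, and dividing by $\iota$ will remove
the surface groups. The sum changes the first Chern degree by a fixed amount,
which we absorb by passing to a large covering beforehand.

\subsection{Somewhere split\label{subsec:split}}

Choose concentric closed discs $D\subset\Int D^+$ in $B$ with
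$D^+\cap\iota D^+=\emptyset$. Let $\kappa\colon B\to B$ be a smooth
$\iota$-equivariant map that is the identity outside $D^+\cup\iota D^+$, is
radial with non-decreasing profile on $D^+$, and collapses $D$ to its centre.
Then $\kappa$ is homotopic to the identity and has non-negative Jacobian. Hence
$\widehat\Omega=(\kappa\times\id)^*\Omega_{13}$ is fibred, semipositive and
cohomologous to $\Omega_{13}$. For $\varepsilon>0$ the form
$\Omega=\widehat\Omega+\varepsilon\sigma_B$ is positive.

On $Z=X\times C^{n-3}=E\times C^{n-2}$ we consider the symplectic form
\[
\omega=p_1^*\Omega+p_2^*\widehat\Omega+\lambda\omega',
\]
where $\omega'$ is the product of the hyperbolic area forms on $C^{n-3}$. By
Proposition \ref{prop:degree} and \eqref{eq:product} we can fix a small
$\varepsilon$, and then a large $\lambda$, such that $\deg(Z,\omega)>0$. We
equip $E$ with $J_\Omega$. On $Z$ let $J$ be the product of the almost complex
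structure from the proof of Lemma \ref{lem:square} with the complex structure of
$C^{n-3}$. These compatible structures have the following properties.

\begin{itemize}
\item[(a)] The involution $\iota$ preserves all structures. The projection
$Z\to E$ is holomorphic, and $J$ is the product complex structure on its fibres
$C^{n-2}$.
\item[(b)] The fixed points of $\iota$ on $E$ and on $Z$ are isolated, and the
almost complex structures are integrable near them.
\item[(c)] The structures are {\bf split} over $D$. This means that
$\Omega=\varepsilon\sigma_B+\nu$ on $D\times C$ for an area form $\nu$ on $C$,
and that on $(D\times C)\times C^{n-2}$ the pair $(\omega,J)$ is the product of
$(\Omega,J_\Omega)$ with a K\"ahler structure on $C^{n-2}$.
\end{itemize}

For (b), note that $\kappa$ is the identity near the fixed points. By
Proposition \ref{prop:omega} the horizontal planes are tangent to the factor $B$
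there, so that we have the product complex structures. Property (c) holds
because $\kappa$ is constant on $D$.

\subsection{Hyperelliptic coverings}

\begin{lem}
\label{lem:cover}
For arbitrarily large $d$ there is a connected unbranched $d$-fold covering
$B_d\to B$ and a lift of $\iota$ to an involution of $B_d$ with quotient
$\C P^1$.
\end{lem}

\begin{proof}
Let $T\to\C P^1=B/\iota$ be the double covering branched at four of the six
branch values of $B$. We regard $T$ as an elliptic curve with deck
transformation $-1$. For odd $l$, multiplication by $l$ on $T$ descends to a
rational map $L$ of degree $d=l^2$, a Latt\`es map. Each of the four values has
one simple and $(d-1)/2$ double preimages, and $L$ has no other critical values.

Let $B_d$ be the normalisation of the pull back of $B\to\C P^1$ along $L$. It is
a double covering of $\C P^1$ branched at the $2d+4$ simple preimages of the six
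values. So it is connected and has genus $d+1$. The natural map $B_d\to B$ is
equivariant and has degree $d$. It is unbranched by the Riemann--Hurwitz formula.
\end{proof}

We pull back all structures to $E_d=B_d\times C$ and $Z_d=E_d\times C^{n-2}$. We
choose one lift of the disc $D$ and call it $D$ again. Properties (a)--(c)
continue to hold, and $\deg(Z_d,\omega)=d\cdot\deg(Z,\omega)$. Put
$B_d^\circ=B_d\setminus\Int(D\cup\iota D)$.

\subsection{The summand}

We use two results of Gompf \cite{gom95}. First, two symplectic $4$-manifolds
can be summed along closed connected symplectic surfaces of the same genus and
area with trivial normal bundles. The forms stay unchanged outside arbitrarily
small neighbourhoods of the surfaces. Second, there is a closed connected
symplectic $4$-manifold $M_G$ with $\pi_1M_G\cong G$ that contains a symplectic
torus $T_G$ of square zero for which $\pi_1T_G\to\pi_1M_G$ is trivial. Double
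brackets denote normal closures.

\begin{lem}
\label{lem:summand}
There is a closed connected symplectic $4$-manifold $M$ with a symplectic surface
$\Sigma$ of genus two and square zero such that
$\pi_1M/\langle\!\langle\pi_1\Sigma\rangle\!\rangle\cong G$.
\end{lem}

\begin{proof}
On $\R^4/\Z^4$ take the symplectic form
$\rmd x_1\wedge\rmd x_2+\rmd x_3\wedge\rmd x_4+\rmd x_1\wedge\rmd x_3$. The
symplectic tori $\{x_3=x_4=0\}$ and $\{x_1=x_2=0\}$ meet once and positively.
Both are disjoint from the symplectic torus $T'=\{x_2=x_4=\frac12\}$. Resolve the
intersection point and blow up two points of the resulting surface. This yields
a symplectic surface $\Sigma$ of genus two and square zero, disjoint from $T'$,
in a manifold $M'$. The group $\pi_1(M'\setminus T')$ is generated by the four
coordinate circles through the origin, so $\pi_1\Sigma$ surjects onto it.

Let $M$ be the symplectic sum of $M'$ and a rescaled copy of $M_G$ along $T'$ and
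$T_G$. By the theorem of Seifert--van Kampen,
\[
\pi_1M/\langle\!\langle\pi_1\Sigma\rangle\!\rangle\cong
\pi_1M_G/\langle\!\langle\pi_1T_G\rangle\!\rangle\cong G.\qedhere
\]
\end{proof}

\subsection{Summing on both sheets\label{subsec:both}}

Rescale $M$ so that $\Sigma$ has the same area as $(C,\nu)$. Let $W$ be the
symplectic sum of $D\times C$ and $M$ along the central fibre and $\Sigma$. It is
diffeomorphic to the complement of an open tubular neighbourhood of $\Sigma$ in
$M$. Near its boundary $W$ coincides with $(D\times C,\Omega)$. Choose a
compatible almost complex structure on $W$ that equals $J_\Omega$ there. None of
these choices depends on $d$.

In $E_d$ we replace $D\times C$ by $W$. We replace $\iota(D\times C)$ by a second
copy of $W$, whose gluing map is composed with $\iota$. The result is a closed
symplectic $4$-manifold
\[
E_d'=(B_d^\circ\times C)\cup W\cup\iota W
\]
with a compatible almost complex structure. The involution $\iota$ extends to
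$E_d'$ by exchanging the two copies of $W$.

Set $Z_d'=E_d'\times C^{n-2}$, with the diagonal involution. By (c) the pair
$(\omega,J)$ extends from $(B_d^\circ\times C)\times C^{n-2}$ over
$W\times C^{n-2}$ as a product. We extend it over $\iota W\times C^{n-2}$ by
$\iota$-invariance. Then (a) and (b) hold for $Z_d'\to E_d'$.

The first Chern degree is the integral of $\rho\wedge\omega^{n-1}$, where $\rho$
is the first Chern form of the canonical Hermitian connection of $(\omega,J)$.
This integrand is determined locally by $(\omega,J)$. The pieces that we removed
and inserted do not depend on $d$. Hence
\[
\deg(Z_d',\omega)=d\cdot\deg(Z,\omega)+c_0
\]
with $c_0$ independent of $d$. Using Lemma \ref{lem:cover} we fix $d$ so large
that $\deg(Z_d',\omega)>0$.

\subsection{The quotient}

The following lemma is the usual Kummer construction.

\begin{lem}
\label{lem:kummer}
Let $(P,\omega)$ be a closed symplectic manifold of dimension $2m\geq4$ with a
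compatible $J$. Let $\iota$ be an involution that preserves $\omega$ and $J$ and
has isolated fixed points, near which $J$ is integrable. Let $\widehat P$ be the
quotient by $\iota$ of the complex blow-up of $P$ at the fixed points. Then
$\widehat P$ is a smooth almost complex manifold. For small $s>0$ it carries
compatible symplectic forms $\widehat\omega_s$ with
$\deg(\widehat P,\widehat\omega_s)\to\frac12\deg(P,\omega)$ as $s\to0$.
\end{lem}

\begin{proof}
Near a fixed point choose holomorphic coordinates with $\iota(z)=-z$. The
corresponding part of $\widehat P$ is a neighbourhood of the zero section of
$\mathcal O(-2)\to\C P^{m-1}$. The map $z\mapsto(z\otimes z,[z])$ extends to a
holomorphic embedding of this neighbourhood into
$(\C^m\otimes\C^m)\times\C P^{m-1}$.

Write $\omega=\rmi\partial\bar\partial h$ with $h$ even. After subtracting the
real part of an even holomorphic polynomial of degree at most two, $h$ has a
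non-degenerate minimum $h(0)=0$. On a small ball let $\tilde h$ be a regularised
maximum of $h$ and $c+|z|^4$. For small $c>0$ and a fine regularisation,
$\tilde h$ equals $h$ near the boundary and $c+|z|^4$ near $0$, and it is
strictly plurisubharmonic away from $0$. Let $\vartheta$ be an even cut-off
function that is supported in the ball and equals $1$ near $0$. For small $s>0$
the form
\[
\widehat\omega_s=\rmi\partial\bar\partial\big(\tilde h+s\,\vartheta\log|z|^2\big)
\]
is K\"ahler away from $0$ and equals $\omega$ near the boundary. Near the
exceptional divisor it is induced by a product K\"ahler form under the above
embedding. This defines $\widehat\omega_s$ on $\widehat P$.

The links $\R P^{2m-1}$ are rational homology spheres. So $H^2(\widehat P;\R)$ is
the direct sum of $H^2(P/\iota;\R)=H^2(P;\R)^\iota$ and the span of the
exceptional divisors, and mixed products vanish. Restriction to the complement
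of the divisors shows that the first components of $c_1(\widehat P)$ and
$[\widehat\omega_s]$ are $c_1(P)$ and $[\omega]$. Restriction to the divisors
shows that the second component of $[\widehat\omega_s]$ is proportional to $s$.
This gives the limit.
\end{proof}

We apply the lemma to $Z_d'$ and to $E_d'$ and denote the results by $Y$ and $N$,
respectively. We choose $s$ so small that $Y$ has positive first Chern degree.

\begin{lem}
\label{lem:top}
We have $\pi_1Y\cong G$ and $b^+(N)\geq4$.
\end{lem}

\begin{proof}
The manifold $Y$ is obtained from $Z_d'/\iota$ by replacing cones over
$\R P^{2n-1}$ with simply connected disc bundles. So the two spaces have the same
fundamental group. With $R=B_d^\circ\times C^{n-1}$ we have
\[
Z_d'/\iota=(R/\iota)\cup_{\partial W\times C^{n-2}}\big(W\times C^{n-2}\big).
\]
Take a fixed point of $\iota$ as the base point of $R$. Paths in $R/\iota$ lift
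to $R$, and lifts of based loops are closed. Hence $\pi_1R\to\pi_1(R/\iota)$ is
onto. The group $\pi_1R$ is generated by loops in the $n$ factors through the
base point. These factors are $\iota$-invariant, and their quotients are a disc
and $n-1$ spheres. Thus $R/\iota$ is simply connected. By Seifert--van Kampen and
Lemma \ref{lem:summand},
\[
\pi_1Y\cong\pi_1W/\langle\!\langle\pi_1\partial W\rangle\!\rangle
\cong\pi_1M/\langle\!\langle\pi_1\Sigma\rangle\!\rangle\cong G.
\]

For the second claim choose two loops in $\Int B_d^\circ$ that avoid the fixed
points and have intersection number one. Their products with four loops that form
a basis of $H_1(C)$ are eight tori. In $E_d$ the intersection matrix of these
tori has signature $(4,4)$. The involution acts by $-1$ on $H_1(B_d)$ and on
$H_1(C)$, so it fixes their classes in $H_2(E_d)$. The images in $N$ of two such
tori $T_1,T_2$ therefore have intersection number
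$T_1\cdot T_2+T_1\cdot\iota T_2=2\,T_1\cdot T_2$. Hence $b^+(N)\geq4$.
\end{proof}

\subsection{Spheres in dimension four}

The almost complex structure on $N$ is not generic, so we need a statement that
holds for all compatible structures. It rests on the following results of McDuff.
A simple holomorphic sphere in a closed connected symplectic $4$-manifold can be
perturbed to a symplectically immersed sphere with positive transverse double
points \cite{mcd91b}. If such a sphere has first Chern number at least $2$, then
the manifold is a blow-up of a rational or ruled surface and so has $b^+=1$; see
\cite{mcd92} and \cite[Chapter 7]{wen18}.

\begin{lem}
\label{lem:null}
Let $N$ be a closed connected symplectic $4$-manifold with $b^+\geq2$, and let $J$
be any compatible almost complex structure. Then the union of all non-constant
$J$-holomorphic spheres has measure zero.
\end{lem}

\begin{proof}
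Let $\mathcal M$ be the set of simple $J$-holomorphic maps $u\colon S^2\to N$. It
is a subset of the separable Banach manifold $W^{1,p}(S^2,N)$, $p>2$. Fix
$z_0\in S^2$ and put $\mathrm{ev}(u)=u(z_0)$. Every non-constant sphere covers a
simple one, which can be reparametrised. So we have to show that
$\mathrm{ev}(\mathcal M)$ has measure zero.

Let $D_u$ be the linearised Cauchy--Riemann operator at $u\in\mathcal M$. We claim
that the evaluation $\ker D_u\to T_{u(z_0)}N$ is not onto. The image of $Tu$
extends over the critical points to a complex line bundle $T_u\subset u^*TN$ of
degree at least $2$. The operator $D_u$ induces a real linear Cauchy--Riemann
operator on the quotient line bundle $u^*TN/T_u$, see \cite{is99}. If the
evaluation were onto, the induced operator would have a non-trivial kernel. By
the similarity principle the quotient would have non-negative degree. This gives
$c_1(u^*TN)\geq2$, which contradicts $b^+\geq2$ by McDuff's results.

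Let $\mathcal M_k\subset\mathcal M$ be the subset where $\dim\ker D_u=k$. For
$u\in\mathcal M_k$ choose a finite-dimensional complement $F$ of the image of
$D_u$. Locally trivialise the Banach bundle of which $\bar\partial_J$ is a
section. Near $u$ the map $\bar\partial_J$ is transverse to $F$, so
$\mathcal K=\bar\partial_J^{-1}(F)$ is a smooth manifold of dimension $k$. It
contains all $u'\in\mathcal M$ near $u$, and $\ker D_{u'}\subset T_{u'}\mathcal K$.
For $u'\in\mathcal M_k$ this inclusion is an equality. By the claim, $u'$ is then
a critical point of $\mathrm{ev}\colon\mathcal K\to N$. By Sard's theorem a
neighbourhood of $u$ in $\mathcal M_k$ has an image of measure zero. Each
$\mathcal M_k$ is covered by countably many such neighbourhoods, and
$\mathcal M=\bigcup_k\mathcal M_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

The manifold $Y$ has dimension $2n$, positive first Chern degree and fundamental
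group $G$. It remains to locate its holomorphic spheres.

The projection $Z_d'\to E_d'$ induces a map $q\colon Y\to E_d'/\iota$. Let
$\Delta\subset Y$ be the preimage of the finite set of singular points. It
consists of the exceptional divisors and the images of finitely many fibres
$C^{n-2}$, so it has measure zero. The smooth part of $E_d'/\iota$ is an open
subset of $N$. Over this subset $q$ is a holomorphic submersion with fibres
$C^{n-2}$, by (a).

A neighbourhood of a singular point is identified with a neighbourhood of the
vertex of the quadric cone $\C^2/{\pm1}\subset\C^3$, and $N$ is obtained by
blowing up the vertex. Over such a neighbourhood $q$ is a $J$-holomorphic map to
$\C^3$. Away from the exceptional divisors of $Y$ this follows from (a). Near
them the components of $q$ are quadratic monomials in the coordinates on $Z_d'$,
and these are holomorphic functions on $\mathcal O(-2)$.

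Let $u\colon S^2\to Y$ be a non-constant holomorphic sphere that is not contained
in $\Delta$. Then $q\circ u$ is non-constant, because every holomorphic map
$S^2\to C^{n-2}$ is constant. By the identity theorem only finitely many points
are mapped to singular points by $q\circ u$. A non-constant holomorphic map from
a disc to the cone lifts holomorphically to the blow-up of the vertex. Hence
$q\circ u$ lifts to a non-constant holomorphic sphere in $N$.

By Lemmas \ref{lem:top} and \ref{lem:null} all non-constant holomorphic spheres in
$N$ lie in one set of measure zero. The preimage of this set under the submersion
$Y\setminus\Delta\to N$ has measure zero as well. Together with $\Delta$ it
contains every non-constant holomorphic sphere in $Y$.
\hfill Q.E.D.

\begin{thebibliography}{99}

\bibitem{bdpp}
S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, T.~Peternell,
The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative
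Kodaira dimension, \emph{J. Algebraic Geom.} {\bf 22} (2013), 201--248.

\bibitem{cr09}
F.~Catanese, S.~Rollenske, Double Kodaira fibrations,
\emph{J. Reine Angew. Math.} {\bf 628} (2009), 205--233.

\bibitem{gom95}
R.~E.~Gompf, A new construction of symplectic manifolds,
\emph{Ann. of Math. (2)} {\bf 142} (1995), 527--595.

\bibitem{is99}
S.~Ivashkovich, V.~Shevchishin, Structure of the moduli space in a neighborhood of
a cusp-curve and meromorphic hulls, \emph{Invent. Math.} {\bf 136} (1999), 571--602.

\bibitem{lm96}
F.~Lalonde, D.~McDuff, The classification of ruled symplectic $4$-manifolds,
\emph{Math. Res. Lett.} {\bf 3} (1996), 769--778.

\bibitem{lr09}
T.-J.~Li, Y.~Ruan, Symplectic birational geometry, in: \emph{New Perspectives and
Challenges in Symplectic Field Theory}, CRM Proc. Lecture Notes {\bf 49},
Amer. Math. Soc. (2009), 307--326.

\bibitem{liu96}
A.-K.~Liu, Some new applications of general wall crossing formula, Gompf's
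conjecture and its applications, \emph{Math. Res. Lett.} {\bf 3} (1996), 569--585.

\bibitem{mcd91a}
D.~McDuff, Symplectic manifolds with contact type boundaries,
\emph{Invent. Math.} {\bf 103} (1991), 651--671.

\bibitem{mcd91b}
D.~McDuff, The local behaviour of holomorphic curves in almost complex
$4$-manifolds, \emph{J. Differential Geom.} {\bf 34} (1991), 143--164.

\bibitem{mcd92}
D.~McDuff, Immersed spheres in symplectic $4$-manifolds,
\emph{Ann. Inst. Fourier (Grenoble)} {\bf 42} (1992), 369--392.

\bibitem{mm86}
Y.~Miyaoka, S.~Mori, A numerical criterion for uniruledness,
\emph{Ann. of Math. (2)} {\bf 124} (1986), 65--69.

\bibitem{oo96}
H.~Ohta, K.~Ono, Notes on symplectic $4$-manifolds with $b_2^+=1$, II,
\emph{Internat. J. Math.} {\bf 7} (1996), 755--770.

\bibitem{ou25}
W.~Ou, A characterization of uniruled compact K\"ahler manifolds, preprint (2025).

\bibitem{thu76}
W.~P.~Thurston, Some simple examples of symplectic manifolds,
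\emph{Proc. Amer. Math. Soc.} {\bf 55} (1976), 467--468.

\bibitem{wen18}
C.~Wendl, \emph{Holomorphic Curves in Low Dimensions},
Lecture Notes in Math. {\bf 2216}, Springer (2018).

\bibitem{wz18}
K.~Wiegand, K.~Zehmisch, Two constructions of virtually contact structures,
\emph{J. Symplectic Geom.} {\bf 16} (2018), 563--583.

\bibitem{wu26}
J.~Wu, Aspherical symplectic manifolds with positive first Chern degree,
preprint (2026), arXiv:2610.34998.

\end{thebibliography}

\end{document}
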